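\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\begin{document}
\title{Orbifold hyperbolicity via flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give short proofs of the orbifold Brody theorem and of the
classification of hyperbolic orbifold curves, both due to Campana and
Winkelmann. In the classification, Nevanlinna theory is replaced by the
ordinary Schwarz lemma and the lifting of one path.
\end{abstract}
\maketitle

\section{Introduction}

Campana and Winkelmann (\cite{CW}) proved a Brody theorem for the
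orbifolds of \cite{C} and used it to classify the hyperbolic orbifold
curves. We reprove both results, for classical and for non-classical
morphisms (thm.~\ref{brody} and thm.~\ref{curves}).

The difficult implication is that $\deg(K_X+\Delta)>0$ makes a curve
$(X/\Delta)$ hyperbolic in the non-classical sense. In \cite{CW} it
comes from the Brody theorem and the Second Main Theorem. Rousseau
(\cite{Rou}) obtains it from the uniformization of orbifolds and the
Ahlfors--Schwarz lemma. For $X=\P_1$ one may also use Robinson's
curvature argument (\cite{Rob}) or Bergweiler's normal family argument
(\cite{Be1}).

Our proof of this implication uses no value distribution theory,
orbifold covering, curvature estimate or normal family. Positive degree
provides a pluricanonical form whose flat metric has finite diameter,
and whose pull-back to an orbifold disc vanishes over every cone point.
If a disc had a large derivative, the pull-back would stay away from zero
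on a large subdisc. But then a path to a cone point could be lifted to
this subdisc. The model for this argument is Bloch's approach to Picard's
theorem (\cite{Bl}).

This is the main simplification. For the Brody theorem itself we claim
no new idea: it is the usual rescaling argument, which takes only a few
lines from two lemmas that we need anyway.

From the theory of Riemann surfaces we use the Riemann--Roch and
Riemann--Hurwitz formulas and ordinary uniformization (see \cite{Fo}).
The latter serves only to identify the curves of genus $0$ and $1$ and to
dispose of surfaces which are not of finite type.

\section{Orbifolds and their morphisms}

We keep the conventions of \cite{CW}. An {\em orbifold} $(X/\Delta)$ is
given by an irreducible normal complex space $X$ and a locally finite sum
\[
\Delta=\sum_i\Bigl(1-\frac1{m_i}\Bigr)Z_i,
\qquad m_i\in\{2,3,\dots,\infty\},
\]
of distinct irreducible hypersurfaces. We call $m_i$ the
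{\em multiplicity} of $Z_i$. The union of all $Z_i$ is denoted by
$|\Delta|$, and the union of those with $m_i=\infty$ by $\Delta_1$.
We write $D_R=\{z\in\C:|z|<R\}$ and $D=D_1$.

\begin{definition}
Let $U$ be a disc or $\C$, and let $f:U\to X\setminus\Delta_1$ be
holomorphic with $f(U)\not\subset|\Delta|$. We call $f$ an
{\em orbifold morphism} if, for each $i$, all non-zero coefficients of
the divisor $f^*Z_i$ are at least $m_i$. It is {\em classical} if they are
multiples of $m_i$. For $U=D$ we speak of (classical) {\em orbifold discs}.
\end{definition}

As in \cite{CW}, the notation $f^*Z_i$ presupposes local equations for
$Z_i$, which always exist if $X$ is smooth. (If only a multiple $kZ_i$ has
local equations, one divides orders of vanishing by $k$, and nothing below
changes.) Both classes of morphisms are stable under non-constant
holomorphic changes of the parameter.

\section{Kobayashi pseudodistance and rescaling}

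Let $d_P$ be the distance on $D$ given by $|dz|/(1-|z|^2)$.

\begin{definition}
The {\em Kobayashi pseudodistance} $d_{(X/\Delta)}$ is the largest
pseudodistance $d$ on $X\setminus\Delta_1$ with
$d(f(z),f(w))\le d_P(z,w)$ for all orbifold discs $f$ and all
$z,w\in D$. Using only classical discs one obtains $d^*_{(X/\Delta)}$.
The orbifold is {\em hyperbolic} (resp.~{\em classically hyperbolic}) if
$d_{(X/\Delta)}$ (resp.~$d^*_{(X/\Delta)}$) is a distance.
\end{definition}

In particular $d_{(X/\Delta)}\le d^*_{(X/\Delta)}$.

In the next two lemmas $\|f'\|$ is measured with the euclidean metric on
the source and a metric $h$ on $X$. This will be either a hermitian metric
or the singular metric of \S\ref{flat}. All we require is that $\|f'\|$ be
finite and continuous for every orbifold morphism $f$, and that the infimum
of the lengths of paths define a distance $d_h$ on $X$.

\begin{lemma}\label{bound}
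Assume that there is a constant $C>0$ with $\|f'(0)\|\le C$ for all
(classical) orbifold discs $f$. Then $(X/\Delta)$ is (classically)
hyperbolic.
\end{lemma}

\begin{proof}
Composing with automorphisms of $D$ gives $\|f'(z)\|\le C/(1-|z|^2)$.
Integration along geodesics yields $d_h(f(z),f(w))\le C\,d_P(z,w)$. By
maximality, the (classical) Kobayashi pseudodistance is at least $d_h/C$.
\end{proof}

The second lemma is the rescaling of Lohwater--Pommerenke and Zalcman
(\cite{LP}, \cite{Z}; compare \cite{Br}, \cite{D}).

\begin{lemma}\label{rescale}
Let $f$ be a (classical) orbifold disc with $\|f'(0)\|>0$.

Then there are a number $R\ge\frac12\|f'(0)\|$ and a (classical) orbifold
morphism $F:D_R\to(X/\Delta)$ such that
\[
\|F'(0)\|=1,\qquad \|F'(z)\|\le\frac{R}{R-|z|}.
\]
\end{lemma}

\begin{proof}
Let $R$ be the maximum of $(\frac12-|z|)\|f'(z)\|$ on $|z|\le\frac12$,
attained at $a$. Put $t=1/\|f'(a)\|$ and $F(z)=f(a+tz)$. Since
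$\frac12-|a|=tR$, we have $\frac12-|a+tz|\ge t(R-|z|)>0$ on $D_R$. Hence
\[
(R-|z|)\,\|F'(z)\|\le\bigl(\tfrac12-|a+tz|\bigr)\,\|f'(a+tz)\|\le R.
\qedhere
\]
\end{proof}

\section{The Brody theorem}

\begin{theorem}[\cite{CW}]\label{brody}
Let $X$ be compact and equipped with a hermitian metric $h$. Assume that
$(X/\Delta)$ is not (classically) hyperbolic.

Then there is a holomorphic map $f:\C\to X$ with
\[
\sup_{z\in\C}\|f'(z)\|=\|f'(0)\|=1,
\]
and $f$ is a (classical) orbifold morphism unless $f(\C)\subset|\Delta|$.
\end{theorem}

\begin{proof}
By lemma~\ref{bound} the derivatives at $0$ of (classical) orbifold discs
are unbounded. So there are maps $F_n:D_{R_n}\to(X/\Delta)$ as in
lemma~\ref{rescale} with $R_n\to\infty$. They are $2$-Lipschitz on
$D_{R_n/2}$. By Ascoli's theorem we may assume that they converge locally
uniformly to a holomorphic map $f:\C\to X$. The derivatives converge too,
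so $\|f'\|\le\|f'(0)\|=1$.

Suppose that $f(\C)\not\subset|\Delta|$ and $f(z)\in Z_i$. Let $\rho$ be
an equation of $Z_i$ near $f(z)$. Then $z$ is an isolated zero of
$\rho\circ f$. By Hurwitz's theorem its order is, for large $n$, a
non-empty sum of orders of zeros of $\rho\circ F_n$. Thus $m_i<\infty$,
and the sum is at least $m_i$ (resp.~a multiple of $m_i$) because each of
its terms is.
\end{proof}

\section{Flat metrics}\label{flat}

In this section $X$ is a compact Riemann surface of genus $g$ and
\[
\deg(K_X+\Delta)>0.
\]
Infinite multiplicities are allowed. We write $m_p$ for the multiplicity
of a point $p$, with $m_p=1$ for $p\notin|\Delta|$. An
{\em $N$-differential} is a non-zero meromorphic section of
$K_X^{\otimes N}$, locally of the form $\psi(w)\,dw^N$.

\begin{lemma}\label{form}
There are an $N$-differential $\omega$ (for some $N\ge1$) and a non-empty
finite set $S\subset X$, containing all zeros and poles of $\omega$, such
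that:
\begin{enumerate}
\item $\ord_p\omega>-N$ for all $p\in X$.
\item For every non-constant orbifold morphism $f$, the pull-back
$f^*\omega$ is holomorphic and vanishes on $f^{-1}(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $N$ such that $N\Delta$ is integral and
$N(K_X+\Delta)-\sum_{p\in|\Delta|}[p]$ has degree at least $g$. By
Riemann--Roch, a line bundle of degree at least $g$ has a non-zero
holomorphic section. Hence there is an $N$-differential $\omega$ with
\[
E:=\divi\omega+N\Delta\ \ge\sum_{p\in|\Delta|}[p].
\]
Let $S$ be the support of $E$. It contains $|\Delta|$ and the zeros and
poles of $\omega$, and it is non-empty since $\deg E>0$. For $p\in S$ we
have
\[
\ord_p\omega>-N\Bigl(1-\frac1{m_p}\Bigr),
\]
which gives (1). If $f$ takes the value $p\in S$ at $z$ with local degree
$e$, then $e\ge m_p$, and therefore
\[
\ord_zf^*\omega=e\ord_p\omega+N(e-1)>N\Bigl(\frac e{m_p}-1\Bigr)\ge0.
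\qedhere
\]
\end{proof}

We equip $X$ with the metric $h=|\omega|^{1/N}=|\psi(w)|^{1/N}|dw|$. It is
flat outside $S$. In a coordinate $w$ centered at any point it is
comparable to $|w|^s|dw|$ with $s>-1$, by (1). So the radii of a small
coordinate disc have bounded length. Since $X$ is compact and connected,
there is a number $L$ such that {\em any two points of $X$ are joined by a
path of length less than $L$}.

A path between two given distinct points has to cross a fixed compact
annulus disjoint from $S$, so $d_h$ is a distance. If $f$ is an orbifold
morphism and $f^*\omega=\varphi\,dz^N$, then $\|f'\|=|\varphi|^{1/N}$ is
continuous by (2). Thus lemmas \ref{bound} and \ref{rescale} apply to $h$.

\begin{proposition}\label{estimate}
Every orbifold disc $f$ satisfies $\|f'(0)\|\le2^{N+5}L$.
Consequently $(X/\Delta)$ is hyperbolic.
\end{proposition}

\begin{proof}
We may assume $\|f'(0)\|>0$. Take $F:D_R\to(X/\Delta)$ from
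lemma~\ref{rescale} and write $F^*\omega=\varphi\,dz^N$. The function
$\varphi$ is holomorphic, with $|\varphi(0)|=1$ and $|\varphi|\le2^N$ on
$D_{R/2}$. By the Schwarz lemma,
\[
|\varphi(z)-\varphi(0)|\le2^{N+2}|z|/R\qquad(z\in D_{R/2}).
\]
Hence $|\varphi|\ge\frac12$ on the closed disc $B$ with center $0$ and
radius $r=2^{-N-3}R$. By lemma~\ref{form}\,(2) it follows that
\[
F(B)\cap S=\emptyset.
\]
Moreover $\|F'\|\ge\frac12$ on $B$, so $F$ is locally biholomorphic at
every point of $B$.

Suppose that $r\ge2L$. Choose a path $\gamma$ of length $\ell<L$ from
$F(0)$ to a point of $S$, and lift it through $F$, starting at $0$. As long
as the lift lies in $B$, its euclidean length is at most $2\ell<r$. So a
partial lift never reaches $\partial B$, and it has an end point inside
$B$, from which it can be continued. Thus all of $\gamma$ lifts to $B$.
This contradicts $F(B)\cap S=\emptyset$.

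Therefore $r<2L$, and $\|f'(0)\|\le2R=2^{N+4}r<2^{N+5}L$. Hyperbolicity
follows from lemma~\ref{bound}.
\end{proof}

\subsection{Examples}
Let $X=\P_1$, with $|\Delta|=\{p_1,\dots,p_q\}\subset\C$. For three points
of multiplicity $\infty$, and for five points of multiplicity $2$, one can
take
\[
\omega=\frac{dw^q}{(w-p_1)^2\cdots(w-p_q)^2}.
\]
These two cases give Picard's theorem and Nevanlinna's bound of four
totally ramified values. On an elliptic curve with $\Delta=\frac12[0]$ one
can take $\omega=\wp(w)\,dw^5$.

\begin{remark}
The first paragraph of the proof of prop.~\ref{estimate} follows the usual
proof of Bloch's theorem, applied to the multivalued function
$\int(f^*\omega)^{1/N}$. For the traditional use of Bloch's theorem in the
case of omitted values, see \cite[\S5]{TJ}.

The closest earlier argument for ramified values known to us is
Bergweiler's on $\P_1$ (\cite[\S5.1]{Be1}, see also \cite[\S1.7]{Be2}).
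He pulls back a differential with poles of order exactly $N(1-1/m_p)$,
passes twice to a limit in a normal family, and needs Nehari's Schwarz lemma
for multivalued functions when the second limit is a constant in
$|\Delta|$. With slightly smaller poles, the non-vanishing of $\varphi$
keeps the disc away from $|\Delta|$, and these steps disappear. Such a
lowering of exponents is familiar from curvature proofs of similar
estimates on $\P_1$, see e.g.~\cite[Cor.~1.4.15]{Fu}.
\end{remark}

\section{Entire curves}

For the converse, \cite{CW} appeals to the unfolding theorem of Fox and
Bundgaard--Nielsen. The following well-known maps suffice instead; the
elliptic ones also appear among the examples in \cite{CW}.

\begin{proposition}\label{entire}
Let $X$ be a compact Riemann surface and $\deg(K_X+\Delta)\le0$, infinite
multiplicities being allowed.

Then there is a non-constant classical orbifold morphism
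$\C\to(X/\Delta)$.
\end{proposition}

\begin{proof}
If the genus is positive, then $X$ is a torus and $\Delta=0$, and we take
the universal covering. Otherwise $X=\P_1$, and the multiplicities of the
points $p_1,\dots,p_q$ of $|\Delta|$ satisfy $\sum(1-1/m_j)\le2$. This
leaves four cases. In each of them we may move up to three points by an
automorphism of $\P_1$.

(a) $q\le2$. Arrange $|\Delta|\subset\{0,\infty\}$ and take $e^z$.

(b) $(2,2,m)$ with $2\le m\le\infty$. Put the points at $1,-1,\infty$ and
take $\cos z$.

(c) $(2,3,m)$ with $m=3,4,5$. Let $G$ be the rotation group of the
tetrahedron, octahedron or icosahedron, respectively. The quotient map
$\P_1\to\P_1/G\simeq\P_1$ is ramified along three orbits: the midpoints of
edges, the centers of faces and the vertices. The ramification indices are
$2$, $3$ and $m$. Move the branch values to the $p_j$ and restrict the map
to $\C$.

(d) $(2,3,6)$, $(2,4,4)$, $(3,3,3)$ or $(2,2,2,2)$. Here
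$\sum(1-1/m_j)=2$, and every $m_j$ divides $n=\max m_j$. Assume all
$p_j\in\C$ and let $Y$ be the compact Riemann surface of
\[
y^n=\prod_j(x-p_j)^{n/m_j}.
\]
It is connected, because one exponent equals $1$. The map $x:Y\to\P_1$ has
ramification index $m_j$ at every point over $p_j$. It is unramified
elsewhere, including over $\infty$, since the exponents add up to $n(q-2)$.
By Riemann--Hurwitz, $Y$ is a torus. Compose its universal covering
with $x$.
\end{proof}

\section{Classification of orbicurves}

Let $(X/\Delta)$ be a smooth orbifold curve. If $|\Delta|$ is finite and
$X$ is the complement of a finite set in a compact Riemann surface
$\bar X$, we put
\[
\delta(X/\Delta)=\deg(K_{\bar X}+\Delta)+\#(\bar X\setminus X).
\]
In all other cases we put $\delta(X/\Delta)=+\infty$.

\begin{theorem}[\cite{CW}]\label{curves}
For a smooth orbifold curve $(X/\Delta)$ the following are equivalent:
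\begin{enumerate}
\item $(X/\Delta)$ is hyperbolic.
\item $(X/\Delta)$ is classically hyperbolic.
\item Every classical orbifold morphism $\C\to(X/\Delta)$ is constant.
\item $\delta(X/\Delta)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) holds because $d_{(X/\Delta)}\le d^*_{(X/\Delta)}$.

(2)$\Rightarrow$(3). Let $f:\C\to(X/\Delta)$ be classical and $w\in\C$.
The discs $z\mapsto f(Rz)$ show that
$d^*_{(X/\Delta)}(f(0),f(w))\le d_P(0,w/R)$ for all $R>|w|$. Letting
$R\to\infty$ gives $f(w)=f(0)$.

(3)$\Rightarrow$(4). If $\delta(X/\Delta)\le0$, give the points of
$\bar X\setminus X$ multiplicity $\infty$ and apply prop.~\ref{entire} on
$\bar X$.

(4)$\Rightarrow$(1). By the uniformization theorem, every Riemann surface
other than $\P_1$, $\C$, $\C^*$ and the tori is covered by $D$. This applies
to $X$ if there is no compactification $\bar X$ as above. By the
Schwarz--Pick lemma, $d_{(X/\Delta)}$ is then at least the Poincar\'e
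distance of $X$.

Now assume that $\bar X$ exists. Each point of $|\Delta|$ contributes at
least $\frac12$ to the degree. So, even if $|\Delta|$ is infinite, some
finite partial sum $\Delta'$ of $\Delta$ has $\delta(X/\Delta')>0$. Put
\[
\bar\Delta=\Delta'+\sum_{p\in\bar X\setminus X}[p].
\]
By prop.~\ref{estimate}, $(\bar X/\bar\Delta)$ is hyperbolic. Every orbifold
disc in $(X/\Delta)$ is an orbifold disc in $(\bar X/\bar\Delta)$. Hence
$d_{(X/\Delta)}\ge d_{(\bar X/\bar\Delta)}$ on $X\setminus\Delta_1$, and
$(X/\Delta)$ is hyperbolic.
\end{proof}

\begin{corollary}
Regard punctures as points of multiplicity $\infty$. Then the
non-hyperbolic smooth orbifold curves are the tori with $\Delta=0$ and the
orbifolds on $\P_1$ listed under {\rm(a)--(d)} in the proof of
prop.~\ref{entire}.
\end{corollary}

\begin{remark}
The triples $(2,2,m)$ and $(2,3,3)$ satisfy the inequality in the last
corollary of the 2006 preprint \cite{CW}, and should be added to the five
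triples enumerated there.

The constant in prop.~\ref{estimate} is explicit but not sharp. In
particular our method does not give the equality
$d_{(X/\Delta)}=d^*_{(X/\Delta)}$, which was left open in \cite{CW} and
proved for compact hyperbolic orbifold curves in \cite{Rou}.
\end{remark}

\end{document}
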